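# Exact Wilson ratio and phase shifts of the anisotropic multichannel Kondo problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the ground-state Bethe Ansatz equations of the Kondo model with unequal channel couplings, for any number of channels, impurity spin and magnetic field. An Abel transform turns them into a Dirichlet problem, which is solved by a conformal map. We obtain the phase shift in each channel, the specific heat coefficient and all the leading couplings of the screened fixed point. For two channels and spin ½ the Wilson ratio is $8K_0(a)/[3K_0(a)+K_2(a)]$, where $2a$ is the difference of the inverse dimensionless couplings.

---

Identifying the fixed point to which a perturbed non-Fermi liquid flows settles only part of its low-energy physics. Measurable ratios depend on the residual interactions, and symmetry determines these only in special cases. The multichannel Kondo model is the simplest example. With one channel its Wilson ratio is 2. With two unequal channels the ratio is a function of the anisotropy, and this function has been known analytically only in its limits.

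This Letter determines that function, and its extension to $f$ channels and spin $S$, for the Nozières–Blandin model [1]

$$
\mathcal H=-i\sum_{j\sigma}\int dr\,\psi^\dagger_{j\sigma}\partial_r\psi_{j\sigma}+\sum_{j=1}^f J_j\,\vec s_j(0)\cdot\vec S-hS^z_{\rm tot}. \tag{1}
$$

Here $\vec s_j=\frac12\psi_j^\dagger\vec\sigma\psi_j$, the density of states is $\rho=1/2\pi$, and $J_1>\dots>J_f>0$. We work in the scaling limit. The Wilson ratio is $R=4\pi^2\chi/3\gamma$, where $\chi$ and $\gamma$ are the impurity susceptibility and specific heat coefficient.

For $f=2$ and $S=\frac12$, Coleman and Schofield [2] described the fixed point by scalar and vector Majorana resonances of widths $\Delta_s$ and $\Delta_v$. To first order in the residual interaction they found

$$
R\approx4\,\frac{1+\ln\alpha/(\alpha-1)}{3+1/\alpha},\qquad \alpha=\Delta_s/\Delta_v, \tag{2}
$$

with $\alpha$ an undetermined renormalized parameter. Other work [3,4] established that this fixed point is a Fermi liquid. Its inter-channel interaction enters the Fermi liquid theory as a free parameter, both for $S=\frac12$ [3] and for $S=1$ [5]. Andrei and Jerez [6] derived the thermodynamic Bethe Ansatz equations, and solved them numerically and in limiting cases. The phase shifts in a field are known numerically [7], and analytically close to the isotropic critical point [8]. More recently, Gaiotto, Lee, Vicedo and Wu [9] conjectured a Schrödinger equation whose Stokes data give the impurity partition function. Its WKB expansion produces contour integrals of the kind met below [9,10], and a similar method had been applied to the Coqblin–Schrieffer model [11]. We borrow the function $W$ of Eq. (5) from their potential, but we do not use the conjecture.

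We solve the equations of Ref. [6] directly, at zero temperature and in an arbitrary field. For two channels the solution gives the zero-field ratios

$$
R_{S=1/2}=\frac{8K_0(a)}{3K_0(a)+K_2(a)},\qquad
R_{S=1}=\frac{8I_0(a)}{3I_0(a)+I_2(a)},\qquad
2a=\frac1{\rho J_2}-\frac1{\rho J_1}, \tag{3}
$$

where $K_n$ and $I_n$ are modified Bessel functions. The general results are Eqs. (17), (20), (21) and (23). They rest on two published inputs. The first is the set of Bethe Ansatz equations, derived in Ref. [6] for $f=2$ and stated there for all $f$. The second is the local Fermi liquid form of the fixed point [1,3,4]. We use it to read scattering data from the spectrum and to interchange the limits $T\to0$ and $h\to0$.

The obstacle is that the ground state has $f$ Fermi seas with different end points, so the Wiener–Hopf method of the isotropic model [12] does not apply as it stands. Two facts remove it: (i) the kernel that couples the seas is the Poisson kernel of a strip, and (ii) what remains is a single scalar kernel, which can be factorized for all the seas at once.

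We let an operator $\mathsf O$ with kernel $O(t)$ act as $(\mathsf Ou)(\lambda)=\int dt\,O(t)u(\lambda+t)$, and call $\hat O(p)=\int dt\,O(t)e^{pt}$ its symbol. The equations of Ref. [6] for the string energies and the impurity free energy are

$$
\varepsilon_n=-T_ne^\lambda+\mathsf C(\varepsilon^+_{n-1}+\varepsilon^+_{n+1}),\qquad
F=-(\mathsf C\varepsilon^+_{2S})(0),\qquad C(t)=\frac1{2\pi\cosh t}. \tag{4}
$$

Here $\varepsilon_n^+=T\ln(1+e^{\varepsilon_n/T})$ for $n\ge1$, $\varepsilon_0^+=0$, and $\varepsilon_n/n\to h$ uniformly in $\lambda$. The scales $T_1,\dots,T_f$ are positive, and $T_n=0$ for $n>f$. For two channels, the anisotropy parameter of Ref. [6] is $\Delta=T_1/2T_2$, and its field is $h/2$.

At $T=0$ we have $\varepsilon_n^+=\max(\varepsilon_n,0)$, and there is at most one solution with each $\varepsilon^+_n$ bounded. Indeed, the sup-norm distances $d_n$ between the $\varepsilon_n^+$ of two solutions obey $2d_n\le d_{n-1}+d_{n+1}$, with $d_0=0$ and $d_n=o(n)$. A nonnegative convex sequence with these properties vanishes. It is therefore enough to exhibit one solution.

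To construct it, take real numbers $z_1<\dots<z_f$, set $z_{f+1}=\infty$, and define for ${\rm Im}\,x>0$

$$
W(x)=x-\tfrac12\sum_j\ln(z_j-x),\qquad \vartheta_j=-\arg(z_j-x)\in(0,\pi). \tag{5}
$$

Since ${\rm Im}\,W'>0$ on a convex domain, $W$ is one-to-one. The half-line $x<z_1$ maps onto the real axis. On $(z_n,z_{n+1})$ we have ${\rm Im}\,W=n\pi/2$, while ${\rm Re}\,W$ is convex and tends to $+\infty$ at both ends. Let $B_n$ be its minimum there, attained at $x=\zeta_n$. Since $W\sim x$ at infinity, $W$ maps the upper half-plane onto the upper half-plane cut along the $f$ slits $[B_n,\infty)+in\pi/2$. We write $X(w)$ for the inverse map and put $B_n=\infty$ for $n>f$.

Let $U(w)$ be continuous, harmonic off the slits and bounded on horizontal strips, and put $U_n(\lambda)=U(\lambda+in\pi/2)$. Fourier transforming Laplace's equation in the two strips adjacent to line $n$ gives

$$
U_n-\mathsf C(U_{n-1}+U_{n+1})=-\mathsf G\sigma_n,\qquad
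\hat C=\frac1{2\cos(\pi p/2)},\quad \hat G=\frac{\tan(\pi p/2)}{2p}. \tag{6}
$$

Here $\sigma_n$ is the jump of the vertical derivative of $U$ across line $n$, so it vanishes for $\lambda<B_n$. To factorize $\mathsf G$ we introduce an Abel operator $\mathsf A$ and a companion $\mathsf D$:

$$
A(t)=\frac{\theta(t)\,e^{-t}}{\sqrt{e^{2t}-1}},\qquad
\mathsf D=(1-\partial_\lambda)\mathsf A,\qquad
\hat D=(1-p)\hat A=\frac{\sqrt\pi\,\Gamma(1-p/2)}{\Gamma(1/2-p/2)}. \tag{7}
$$

Both leave constants unchanged, and both sample a function only to the right of $\lambda$. Euler's beta integral and reflection formula give the kernels of the products we need:

$$
\begin{aligned}
\mathsf{AG}:&\quad \tfrac12\left[e^{-t}-\theta(-t)\sqrt{e^{-2t}-1}\right],\\
\mathsf{DG}:&\quad \tfrac12\,\theta(-t)\,(e^{-2t}-1)^{-1/2},\\
\mathsf{DC}:&\quad \tfrac12P(t),\qquad P(t)=e^t(1+e^{2t})^{-3/2}.
\end{aligned} \tag{8}
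$$

Now apply (6) to $\phi={\rm Im}\,X$, which vanishes on the slits and on the real axis. By the Cauchy–Riemann equations, $\sigma_n$ is the sum of $|X'|$ on the two banks of slit $n$. Integration against $\sigma_n$ is therefore integration over $x\in(z_n,z_{n+1})$. Acting with $\mathsf A$, we obtain

$$
\mathsf A\phi_n-\mathsf C(\mathsf A\phi_{n-1}+\mathsf A\phi_{n+1})
=-\frac12\int_{z_n}^{z_{n+1}}\!dx\left[e^{\lambda-{\rm Re}W}-{\rm Re}\sqrt{e^{2(\lambda-{\rm Re}W)}-1}\right], \tag{9}
$$

with zero on the right for $n>f$. Define

$$
\varepsilon_n=\frac{2h}\pi\,\mathsf A\phi_n-\frac h\pi\int_{z_n}^{z_{n+1}}dx\;{\rm Re}\sqrt{e^{2(\lambda-{\rm Re}W)}-1}, \tag{10}
$$

again omitting the integral for $n>f$. The first term is positive for $\lambda<B_n$ and zero otherwise. The second is negative for $\lambda>B_n$ and zero otherwise. Hence $\varepsilon_n^+=(2h/\pi)\mathsf A\phi_n$, and (9) becomes (4) provided that

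$$
T_n=\frac h\pi\int_{z_n}^{z_{n+1}}dx\;e^{-x}\prod_j|z_j-x|^{1/2},\qquad n=1,\dots,f. \tag{11}
$$

The identity ${\rm Im}\,W={\rm Im}\,x+\frac12\sum_j\vartheta_j$ implies $(n-f)h\le\varepsilon_n^+\le nh$, so the condition at large $n$ also holds. Thus (10) is the ground-state solution, and its Fermi points are the tips of the slits.

Equation (11) can be solved uniquely for the $z_j$, given any positive $T_n$. First, its Jacobian is nonsingular. A null vector $v$ would force $\sum_jv_j/(z_j-x)$ to change sign in each of the $f$ intervals, although its numerator has degree less than $f$. Second, the map is proper. If the largest gap $d=z_{m+1}-z_m$ with $m<f$ diverges, then $T_f/T_m=O(d^{f/2}e^{-d})$. If the gaps stay bounded, then $z_f+\ln(T_f/h)$ stays bounded, and a closing gap sends its $T_n/T_f$ to zero. A proper local diffeomorphism between convex domains is a bijection.

Changing the field simply translates every $z_j$ by the change in $\ln h$. For two channels we write $z_{1,2}=c\mp a$, and (11) becomes

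$$
\frac{T_1}{T_2}=\frac{\pi I_1(a)}{K_1(a)},\qquad e^c=\frac{h}{T_1}\,aI_1(a). \tag{12}
$$

Next we resolve the response into channels, using the finite-size spectrum [13]. On a ring of length $L$, the string and hole densities that underlie (4) obey

$$
r_n+r_n^h=\frac L{2\pi}T_ne^\lambda+\delta_{n,2S}\,C(\lambda)+\mathsf C(r^h_{n-1}+r^h_{n+1}). \tag{13}
$$

With $M_k$ strings of length $k$, the hole numbers are $N_n={\rm const}-2\sum_k\min(n,k)M_k$ [14]. The $f$ quantum numbers $m_j=\frac12(N_j-N_{j-1})={\rm const}-\sum_{k\ge j}M_k$, with $N_0=0$, therefore vary independently in integer steps. At low energy their sum is $S^z_{\rm tot}$ up to a constant. We give each $m_j$ its own field $h_j$, and set $h_j=h$ for $j>f$. This adds $\frac12(h_n-h_{n+1})$ to the right side of the equation for $\varepsilon_n$.

Differentiating that equation shows that the bulk part of (13) is solved by $r_n^h=-(L/2\pi)\partial_\lambda\varepsilon_n^+$. Since $\varepsilon_n(-\infty)=h_1+\dots+h_n$, the bulk part of $m_j$ is $Lh_j/4\pi$. The impurity part is $\mu_j=-\partial F/\partial h_j=(\mathsf C\xi^j_{2S})(0)$, where $\xi_n^j=\partial\varepsilon_n^+/\partial h_j$ vanishes for $\lambda>B_n$ and satisfies

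$$
\xi_n^j-\mathsf C(\xi^j_{n-1}+\xi^j_{n+1})=\tfrac12(\delta_{nj}-\delta_{n+1,j})\qquad(\lambda<B_n). \tag{14}
$$

The bounded solution, unique by the same convexity argument, is

$$
\xi_n^j=\mathsf Du_n^j,\qquad u_n^j(\lambda)=\Theta_{jn}-\frac1\pi\,\vartheta_j\big(X(\lambda+in\pi/2)\big), \tag{15}
$$

where $\Theta_{jn}$ is 1 for $j\le n$ and 0 otherwise. To verify it, note that $u_n^j$ vanishes on slit $n$, and hence so does $\mathsf Du_n^j$. The constants $\Theta_{jn}$ produce the right side of (14). By (6), the harmonic function $\vartheta_j$ produces a term proportional to $\mathsf{DG}\sigma_n$. This vanishes for $\lambda<B_n$, because $\mathsf{DG}$ samples only to the left.

Let $\langle\cdots\rangle$ denote the average, with the normalized weight $P(t)$, along the curve $x=X(t+i\pi S)$. The last line of (8) gives $\mu_j=\frac12\Theta_{j,2S}-\langle\vartheta_j\rangle/2\pi$. A Legendre transformation in the $h_j$ then gives the lowest level with specified $m_j$:

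$$
E=\frac{2\pi}L\sum_j\left(m_j-\mu_j-\frac{Lh}{4\pi}\right)^2+{\rm const}. \tag{16}
$$

In a field, channel conservation and particle-hole symmetry allow one phase shift $\delta_j=\delta_{j\downarrow}=-\delta_{j\uparrow}$ per channel. Electrons with these phase shifts have the spectrum (16), with $m_j-\mu_j$ replaced by $S_j^z+\delta_j/\pi$. The only linear isometries of a cubic lattice are signed permutations, and $S^z_{\rm tot}$ fixes the signs. Hence the $m_j$ are the channel spins up to constants, and $\mu_j+\delta_j/\pi$ is independent of $h$. Requiring $\delta_j\to0$ as $h\to\infty$ gives

$$
\delta_j(h)=\frac12\int_{-\infty}^\infty\frac{e^t\,dt}{(1+e^{2t})^{3/2}}\;\vartheta_j\big(X(t+i\pi S)\big),\qquad
M=S-\frac1\pi\sum_j\delta_j. \tag{17}
$$

The magnetization $M$ also follows directly from (10). Since $h\partial_h\phi_n=-\partial_\lambda\phi_n$, we have $M=-\partial_hF=(2/\pi)(\mathsf{DC}\phi_{2S})(0)=\langle{\rm Im}\,X\rangle/\pi$, which is the same expression.

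At high field the $z_j$ are large and their gaps are fixed. Equation (17) then gives $\delta_j\simeq\pi S/2z_j$ and $\frac{\pi S}2(\delta_j^{-1}-\delta_k^{-1})\to z_j-z_k$. The Born approximation gives $\delta_j\simeq\frac\pi2S\rho J_j(h)$ in terms of the running couplings. Weak-coupling scaling preserves the differences of their inverses, up to relative corrections of order $\rho J$. For identical bands with a conventional cutoff, the scaling limit therefore has

$$
z_j-z_k=\frac1{\rho J_j}-\frac1{\rho J_k}. \tag{18}
$$

This fixes the channel labels and identifies the parameter $a$ in (3).

The low-temperature thermodynamics follows from the behavior at the tips of the slits. Let $W_n''=W''(\zeta_n)=\frac12\sum_j(\zeta_n-z_j)^{-2}$. Just to the left of $B_n$ we have $\phi_n\simeq\sqrt{2(B_n-\lambda)/W_n''}$ and $u_n^j\simeq\phi_n/[\pi(\zeta_n-z_j)]$. Because $A(t)\simeq(2t)^{-1/2}$ at small $t$, the operator $\mathsf D$ sends $\sqrt{B_n-\lambda}$ to $\pi/\sqrt8$ at the tip. Thus

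$$
|\varepsilon_n'(B_n)|=\frac h{\sqrt{W_n''}},\qquad
Z_{nj}\equiv\xi_n^j(B_n^-)=\frac1{2(\zeta_n-z_j)\sqrt{W_n''}},\qquad \sum_jZ_{nj}^2=\frac12. \tag{19}
$$

It follows that $h\,\partial B_n/\partial h_j=hZ_{nj}/|\varepsilon_n'|=1/[2(\zeta_n-z_j)]$. By (5), this is exactly $\partial B_n/\partial z_j$. Since (14) depends on the fields only through the $B_n$, we may replace $\partial/\partial h_k$ by $h^{-1}\partial/\partial z_k$ when differentiating $\mu_j$ at equal fields. Put $g_j=1/(z_j-X)$ and $\bar g=\sum_jg_j$, so that $\partial X/\partial z_k=g_k/(2+\bar g)$. The susceptibility matrix at any field is then

$$
\chi_{jk}=\frac{\partial\mu_j}{\partial h_k}=\frac1{2\pi h}\,{\rm Im}\left\langle g_j\delta_{jk}-\frac{g_jg_k}{2+\bar g}\right\rangle,\qquad \chi=\sum_{jk}\chi_{jk}. \tag{20}
$$

For the specific heat, note that adding $c_n\delta(\varepsilon_n)$ to each $\varepsilon_n^+$ in (4) shifts $F$, to first order, by some linear form $-\sum_n\nu_nc_n$. The Sommerfeld expansion is a perturbation of this kind, with $c_n=\pi^2T^2/6$. Differentiating (4) with respect to $h_j$ and $h_k$ gives the same linear problem, with $c_n=Z_{nj}Z_{nk}$. Hence $\gamma=\frac{\pi^2}3\sum_n\nu_n$ and $\chi_{jk}=\sum_n\nu_nZ_{nj}Z_{nk}$. The last relation in (19) now yields

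$$
\gamma=\frac{2\pi^2}3\sum_j\chi_{jj},\qquad R(h)=2\,\frac{\sum_{jk}\chi_{jk}}{\sum_j\chi_{jj}}. \tag{21}
$$

We now let $h\to0$ with $2S\le f$, so that the impurity is screened. The function $u^j_{2S}$ is supported on $t<B_{2S}=\ln h+{\rm const}$, where $P(t)=e^t[1+O(h^2)]$. An integration by parts gives

$$
\mu_j\simeq\frac12\int dt\,e^tu^j_{2S}=\frac1{2\pi}\,{\rm Im}\int_{-\infty+i\pi S}^{\zeta_{2S}}\frac{e^{W(x)-i\pi S}}{z_j-x}\,dx .
$$

Joining the path to its mirror image and straightening it, we find $\mu_j=\partial\Phi/\partial z_j$, where

$$
\begin{aligned}
\Phi&=\int_{x_0-i\infty}^{x_0+i\infty}\frac{dx}{2\pi i}\;e^x\prod_{j\le2S}(x-z_j)^{-1/2}\prod_{j>2S}(z_j-x)^{-1/2}\\
&=\int\frac{d^fy}{\pi^{f/2}}\;\delta\Big(1-\sum_jq_j\Big)\,e^{\sum_jq_jz_j}.
\end{aligned} \tag{22}
$$

Here $z_{2S}<x_0<z_{2S+1}$, with $q_j=y_j^2$ for $j\le2S$ and $q_j=-y_j^2$ otherwise. The second form follows on writing each inverse square root as a Gaussian integral. With a bar denoting the normalized average in this positive measure, the zero-field results are

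$$
\chi=\frac\Phi h,\qquad \chi_{jk}=\frac1h\frac{\partial^2\Phi}{\partial z_j\partial z_k}=\chi\;\overline{q_jq_k},\qquad R=\frac2{\sum_j\overline{q_j^2}}. \tag{23}
$$

These quantities determine the fixed-point Hamiltonian. Only the spin currents couple to the impurity, so the leading irrelevant operators are the normal-ordered singlets $\vec s_j\cdot\vec s_k$ at the origin. Consider

$$
\mathcal H^*=-8\pi^2\Big[\frac13\sum_j\chi_{jj}\,\vec s_j^{\;2}+\sum_{j\ne k}\chi_{jk}\,\vec s_j\cdot\vec s_k\Big]. \tag{24}
$$

At the fixed point, $s_j^z$ has mean $h_j/4\pi$ and $\frac13\vec s_j^{\;2}=(s_j^z)^2$ has mean $(h_j/4\pi)^2+T^2/24$. The inter-channel spin flips are off-diagonal in the $m_j$. The first-order free energy is therefore $-\frac12\sum\chi_{jk}h_jh_k-\frac{\pi^2}3T^2\sum\chi_{jj}$, which identifies the couplings in (24) with the matrix (23). This expression holds for any ratio $h/T$, so (23) also applies when the field is removed first.

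Several properties can be read from (23). The interaction between a screening channel ($j\le2S$) and any remaining channel is antiferromagnetic, and all other pairs interact ferromagnetically. For $S=\frac12$ we have $q_1>1$, so $R<2$ for every $f\ge2$. For $2S=f\ge2$ we have $Q=\sum_jq_j^2<1$, so $R>2$.

In the latter case there is also an upper bound. Put $(y_j,y_k)=y(\cos\varphi,\sin\varphi)$, so that $q_j^2+q_k^2-6q_jq_k=y^4\cos4\varphi$. The weight depends on $\varphi$ as $e^{\kappa\cos2\varphi}$, so the angular mean of $\cos4\varphi$ is $I_2(\kappa)/I_0(\kappa)\ge0$. Summing over pairs gives $(f-1)\overline Q\ge3(1-\overline Q)$. Hence

$$
2<R\le\tfrac23(f+2)\qquad(2S=f\ge2), \tag{25}
$$

and the isotropic value of Ref. [1] is the largest possible.

For two channels, (22) equals $e^cK_0(a)/\pi$ for $S=\frac12$ and $e^cI_0(a)$ for $S=1$. Let $(b_0,b_1,b_2)$ stand for $(K_0,K_1,K_2)$ and $(I_0,-I_1,I_2)$ in the two cases. Using (12) and $\partial_{z_{1,2}}=\frac12(\partial_c\mp\partial_a)$, we obtain

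$$
\begin{gathered}
\chi_{11},\chi_{22}=\chi\,\frac{3b_0\pm4b_1+b_2}{8b_0},\qquad \chi_{12}=\chi\,\frac{b_0-b_2}{8b_0},\\
\chi_{S=1/2}=\frac{aI_1K_0}{\pi T_1},\qquad \chi_{S=1}=\frac{aI_0K_1}{\pi T_2}.
\end{gathered} \tag{26}
$$

Substitution in (21) gives Eq. (3).

Both limits can be checked. For $S=\frac12$ and $\Delta\simeq\pi a^2/4\ll1$, we find $T_2\chi\simeq\ln(1/\Delta)/2\pi^2$ and $T_2\gamma\simeq\pi/12\Delta+\frac14\ln(1/\Delta)$. All three coefficients agree with the asymptotic free energy of Ref. [6].

For $\Delta\gg1$, Eq. (3) gives $R\simeq2\mp1/a\simeq2\mp2/\ln\Delta$ for $S=\frac12$ and $S=1$ respectively. This corrects the exponentially small deviation estimated in the preprint of Ref. [6]. The logarithm has a simple origin. For $S=\frac12$, the weak channel has the coupling $\rho J_2\simeq1/2a$ at the screening scale. Its Pauli polarization reduces the field on the impurity by the factor $1-1/4a$. To this order $\chi$ is multiplied by $1-1/2a$ and $\gamma$ is unchanged, which again gives $R\simeq2-1/a$.

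We can now return to the Majorana description. The spin energy density of channel $j$ is $\mathcal E_j=\frac{2\pi}3\vec s_j^{\;2}$. The vector fermions carry $\mathcal E_v=\frac\pi2(\vec s_1+\vec s_2)^2$, and the scalar fermion carries $\mathcal E_s=\mathcal E_1+\mathcal E_2-\mathcal E_v$. The difference $\mathcal E_1-\mathcal E_2$ is proportional to the product of all four fermions. For $S=\frac12$, Eqs. (24) and (26) become

$$
\mathcal H^*=-\frac{2aI_1(a)}{T_1}\Big[K_0(a)\,\mathcal E_v+K_2(a)\,\mathcal E_s+K_1(a)\,(\mathcal E_1-\mathcal E_2)\Big]. \tag{27}
$$

This is the low-energy form of the Hamiltonian of Ref. [2], with its three couplings determined exactly. A term $-2\mathcal E/\Delta_0$ gives a phase shift of slope $1/\Delta_0$. If the two widths are defined by these slopes, then $\alpha=K_0/K_2$ and $R=8/(3+1/\alpha)$. The logarithm in (2) is absorbed into the exact $\Delta_v$.

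Finally, (24) fixes the electron S-matrix by the standard second-order calculation [15]. Its intra-channel term consists of an elastic phase shift $\pi\chi_{jj}\omega$ and an interaction $4\pi^2\chi_{jj}n_{j\uparrow}n_{j\downarrow}$. By the golden rule, the latter scatters inelastically with probability $2\pi^2\chi_{jj}^2(\omega^2+\pi^2T^2)$. Each inter-channel vertex $-4\pi^2\chi_{jk}\vec\sigma\cdot\vec\sigma'$ contributes in the same way, with spin weight $\frac12{\rm Tr}(\vec\sigma\cdot\vec\sigma')^2=6$. At zero field,

$$
\mathcal S_j=\mp\Big[1+2\pi i\chi_{jj}\omega-2\pi^2\chi_{jj}^2\omega^2-\pi^2\Big(\chi_{jj}^2+6\sum_{k\ne j}\chi_{jk}^2\Big)(\omega^2+\pi^2T^2)+\dots\Big], \tag{28}
$$

with the upper sign for the screening channels.

The results of Ref. [8], obtained without the Bethe Ansatz, test the channel-resolved formulas at $f=2$, $S=\frac12$ and $a\ll1$. There $\chi_{11}=\chi_{22}=-\chi_{12}=1/8\pi T_1$. At $T=0$ the bracket in (28) becomes $1+i\omega/4T_1-(3\omega/8T_1)^2$, which is the expansion of their crossover function with $T^*=T_1$. For $h\ll T_2$, Eq. (5) reduces to $\cos\vartheta_2=e^{t-B_1}$ for $t<B_1$, with $e^{B_1}=h/\sqrt{2\pi T_1T_2}$. Equation (17) then gives $\tan2\delta_2=h/\sqrt{2\pi T_1T_2}$. This is their field dependence, with the crossover field now calculated rather than fitted.

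The anisotropic model thus has no adjustable Fermi liquid parameters. For two channels, one scale and the number $a$ determine the phase shifts, the interactions and the inelastic rates. This gives an exact form to the proposal of Coleman and Schofield that the interactions are tied to the phase shifts, and shows that it holds within a Fermi liquid. Equation (17) also supplies the full zero-temperature magnetoconductance of two-channel devices, $G_0\sin^2\delta_j$ [7], and of spin-1 quantum dots, $G_0\sin^2(\delta_1-\delta_2)$ [16], at every anisotropy. The crossover at finite temperature lies beyond the present method, for which the linearity of (4) on either side of each Fermi point is essential.

---

[1] P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980).

[2] P. Coleman and A. J. Schofield, Phys. Rev. Lett. **75**, 2184 (1995); cond-mat/9504084.

[3] M. Fabrizio, A. O. Gogolin and Ph. Nozières, Phys. Rev. B **51**, 16088 (1995); cond-mat/9412118.

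[4] J. Ye, cond-mat/9609057; R. Bulla and A. C. Hewson, cond-mat/9701152.

[5] D. B. Karki, C. Mora, J. von Delft and M. N. Kiselev, arXiv:1802.00407.

[6] N. Andrei and A. Jerez, Phys. Rev. Lett. **74**, 4507 (1995); cond-mat/9412054.

[7] M. Pustilnik, L. Borda, L. I. Glazman and J. von Delft, Phys. Rev. B **69**, 115316 (2004).

[8] E. Sela, A. K. Mitchell and L. Fritz, Phys. Rev. Lett. **106**, 147202 (2011).

[9] D. Gaiotto, J. H. Lee and J. Wu, arXiv:2003.06694; D. Gaiotto, J. H. Lee, B. Vicedo and J. Wu, arXiv:2010.07325.

[10] S. Lacroix, B. Vicedo and C. Young, arXiv:1804.01480.

[11] V. V. Bazhanov, S. L. Lukyanov and A. M. Tsvelik, Phys. Rev. B **68**, 094427 (2003).

[12] N. Andrei and C. Destri, Phys. Rev. Lett. **52**, 364 (1984); A. M. Tsvelick and P. B. Wiegmann, J. Stat. Phys. **38**, 125 (1985).

[13] For this method see S. Fujimoto and N. Kawakami, cond-mat/0408171.

[14] M. Takahashi, *Thermodynamics of One-Dimensional Solvable Models* (Cambridge University Press, 1999).

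[15] P. Nozières, J. Low Temp. Phys. **17**, 31 (1974); I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993).

[16] M. Pustilnik and L. I. Glazman, Phys. Rev. Lett. **87**, 216601 (2001).
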